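# A short proof of existence for the Hénon equation beyond the Sobolev exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gladiali and Grossi proved that the Dirichlet problem for $-\Delta u=|x|^\alpha u^p$ has a positive solution for all $1<p<\frac{N+2+2\alpha}{N-2}$ in a class of axially symmetric domains. We give a short proof of their full theorem. A pointwise estimate extending Ni's radial lemma shows that inverse iteration turns a minimizing sequence into a uniformly bounded one. Compactness and regularity are then immediate, and the Poisson equation is solved only with bounded data.

## 1. Introduction

### The theorem

Let $N\ge3$, write $x=(x',x_N)$, and let $\mathcal G=O(N-1)\times O(1)$. A bounded domain $\Omega\subset\mathbb R^N$ containing $0$ is *admissible* if it is $\mathcal G$-invariant and
$$x\in\Omega,\quad |y|=|x|,\quad |y_N|\le|x_N|\quad\Longrightarrow\quad y\in\Omega. \tag{1}$$
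Functions on $\Omega$ are extended by zero. For $\varphi\in(0,\pi/2)$ put
$$\nu_\varphi=-\sin\varphi\,e_1+\cos\varphi\,e_N,\qquad \tau_\varphi=\cos\varphi\,e_1+\sin\varphi\,e_N,$$
$$\sigma_\varphi x=x-2(x\cdot\nu_\varphi)\nu_\varphi,\qquad W_\varphi=\{x:\ x\cdot\nu_\varphi>0,\ x\cdot\tau_\varphi>0\}.$$
Let $\mathcal K$ be the set of nonnegative $\mathcal G$-invariant functions $u\in H^1_0(\Omega)$ such that
$$u\circ\sigma_\varphi\ge u\quad\text{a.e. in }W_\varphi,\qquad\text{for every }\varphi\in(0,\pi/2). \tag{2}$$
Nonnegativity, invariance and (2) are preserved by sums, positive multiples, truncations $u\mapsto\min\{u,k\}$ and a.e. limits. In particular, $\mathcal K$ is a closed convex cone. It contains every nonnegative radial function in $H^1_0(\Omega)$, so $\mathcal K\ne\{0\}$. We write
$$\langle u,v\rangle=\int_\Omega\nabla u\cdot\nabla v,\qquad \|u\|^2=\langle u,u\rangle,\qquad F(u)=\int_\Omega|x|^\alpha|u|^{p+1}.$$

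**Theorem** (Gladiali–Grossi [GG, Theorem 1.3]). *Let $N\ge3$, $\alpha>0$ and $1<p<p_\alpha:=\frac{N+2+2\alpha}{N-2}$. Let $\Omega$ be an admissible domain with Lipschitz boundary. Then*
$$-\Delta U=|x|^\alpha U^p,\quad U>0\quad\text{in }\Omega,\qquad U=0\quad\text{on }\partial\Omega$$
*has a solution $U\in H^1_0(\Omega)\cap C^2(\Omega)\cap C(\overline\Omega)$ with the following properties.*

*(i) $U$ is $\mathcal G$-invariant.*

*(ii) Let $e\perp e_N$ be a unit vector, $r>0$, and $x_\theta=r(\cos\theta\,e+\sin\theta\,e_N)$. If $0\le\theta'<\theta\le\pi/2$ and $x_\theta\in\Omega$, then $x_{\theta'}\in\Omega$ and $U(x_{\theta'})\ge U(x_\theta)$. In particular, on each sphere centred at $0$, $U$ is largest on the equator.*

*(iii) $U$ minimizes the Rayleigh quotient $\|w\|^2/F(w)^{2/(p+1)}$ on $\mathcal K\setminus\{0\}$.*

### Previous work

Ni [N] obtained a radial solution in the ball for all $1<p<p_\alpha$. His key tool is the bound $u(x)^2\le C\|u\|^2|x|^{2-N}$ for radial functions.

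Monotonicity constraints for supercritical problems go back to Serra and Tilli [ST]. Cones of angularly monotone functions were used by Boscaggin, Colasuonno, Noris and Weth [BCNW] and by Cowan and Moameni [CM1, CM2]. Recently Le [L] used such a cone to construct entire solutions at $p=p_\alpha$.

The only previous proof of the theorem that we know is the one in [GG]. It follows the same four-step scheme as [CM2] and [L]:

1. Prove a supercritical compact embedding of the cone.
2. Prove that the linear solution operator preserves the cone, for possibly unbounded data.
3. Turn a variational inequality into the equation.
4. Prove that the resulting weak solution is bounded.

### What is new

We replace this scheme by the construction of a **uniformly bounded minimizing sequence**. It rests on two estimates. The first is Ni's bound with a logarithmic loss at the equator (Lemma 2), proved with the fundamental theorem of calculus and the Cauchy–Schwarz inequality. The second follows from it by Hölder's inequality: at bounded energy, the map $u\mapsto(-\Delta)^{-1}(|x|^\alpha u^p)$ is *sublinear* in the supremum norm (Lemma 3).

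The table shows what this saves.

| Ingredient of [GG] | Here |
|---|---|
| Half-plane inequality, induction on exponents, interpolation and transfer from the poles (3.1–3.6) | One pointwise estimate |
| Weighted compactness theorem (3.7) | Rellich's theorem and bounded convergence |
| $H^{-1}$ estimate for the nonlinearity (3.8) | Not needed |
| Four-quadrant polarization (4.1, 4.2) | The classical maximum principle |
| Variational inequality (5.2, 5.3) | Equality in Cauchy–Schwarz |
| Brezis–Kato–Moser iteration (5.4) | The scalar recursion $a_{k+1}\le Ca_k^{1-\delta}$ |

No result of [GG] is used. Three devices are borrowed:

- Comparing a solution with its reflection comes from the method of moving planes [S].
- Averaging over a family of curves is the classical length–area method.
- The monotonicity of the Rayleigh quotient under inverse iteration, and its equality case, appear in Hynd–Lindgren [HL] and Ercole [E]. There a compact embedding is available from the start. Here the iteration produces the compactness.

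### Standard tools

Besides Rellich's theorem and the strong maximum principle, we use two textbook facts about the Laplacian.

**(MP)** Let $D$ be bounded and open, and let $w\in C(\overline D)\cap C^1(D)$. If $-\Delta w\le0$ weakly in $D$ and $w\le0$ on $\partial D$, then $w\le0$ in $D$.

**(P)** Let $\Omega$ be a bounded domain satisfying an exterior cone condition, as Lipschitz domains do, and let $0\le f\in L^\infty(\Omega)$. The unique weak solution $v=(-\Delta)^{-1}f\in H_0^1(\Omega)$ belongs to $C(\overline\Omega)\cap C^1(\Omega)$, vanishes on $\partial\Omega$, and satisfies
$$0\le v(x)\le c_N\int_\Omega|x-y|^{2-N}f(y)\,dy. \tag{3}$$
If $f$ is also locally Hölder continuous, then $v\in C^2(\Omega)$.

For (MP), test with $(w-\varepsilon)^+$. For the boundary continuity in (P), see [GT, §8.10]. The rest of (P) follows from (MP) and [GT, Lemmas 4.1 and 4.2], since $v$ differs from the Newtonian potential of $f$ by a harmonic function.

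## 2. Three lemmas

Put
$$\mathcal K_0=\mathcal K\cap C(\mathbb R^N)\cap C^1(\Omega),\qquad X(r,\theta)=r(\cos\theta\,e_1+\sin\theta\,e_N).$$
For $u\in\mathcal K_0$, inequality (2) holds everywhere in $W_\varphi$ by continuity. If $r>0$, $0\le\theta'<\theta\le\pi/2$ and $\varphi=(\theta+\theta')/2$, then $X(r,\theta)\in W_\varphi$ and $\sigma_\varphi X(r,\theta)=X(r,\theta')$. Hence
$$\theta\mapsto u(X(r,\theta))\ \text{ is nonincreasing on }[0,\pi/2]\qquad(u\in\mathcal K_0). \tag{4}$$

**Lemma 1** (invariance). *If $0\le f\in L^\infty(\Omega)$ is $\mathcal G$-invariant and satisfies (2), then $v=(-\Delta)^{-1}f\in\mathcal K_0$.*

*Proof.* By (P), $v$ is nonnegative and has the required regularity. By uniqueness it is $\mathcal G$-invariant. To prove (2), fix $\varphi$ and drop it from the subscripts. We have $|\sigma x|=|x|$ and, since $e_N=\cos\varphi\,\nu+\sin\varphi\,\tau$,
$$x_N^2-(\sigma x)_N^2=2\sin(2\varphi)\,(x\cdot\nu)(x\cdot\tau).$$
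On $W$ the right side is positive, so $\sigma(\Omega\cap W)\subset\Omega$ by (1). On $\partial W$ it vanishes, so there $x$ and $\sigma x$ lie in the same $\mathcal G$-orbit.

Therefore $w=v-v\circ\sigma$ satisfies
$$-\Delta w=f-f\circ\sigma\le0\ \text{ in }\Omega\cap W,\qquad w=0\ \text{ on }\partial W,\qquad w=-v\circ\sigma\le0\ \text{ on }\mathbb R^N\setminus\Omega.$$
By (MP), $w\le0$ in $\Omega\cap W$, and hence in all of $W$. ∎

Ni's radial bound comes from integrating along a ray. We integrate instead along a fan of curves that start between the given point and the equator.

**Lemma 2** (pointwise bound). *There is $C_N$, depending only on $N$, such that for $u\in\mathcal K_0$ and $x_N\ne0$,*
$$u(x)^2\le C_N\,\|u\|^2\,|x|^{2-N}\log\frac{2|x|}{|x_N|}. \tag{5}$$

*Proof.* By symmetry we may take $x=X(r,\theta)$ with $0<\theta\le\pi/2$. Put
$$t=\frac{|x_N|}{2|x|}\le\min\{\theta,\tfrac12\},\qquad h(\rho)=1-(1-t)\frac r\rho\quad(\rho\ge r).$$
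Then $h$ increases from $t$ to $1$, and $\frac{r}{2\rho^2}\le h'(\rho)\le\frac1\rho$. Since $N\ge3$, we have $\rho^{1-N}\le r^{3-N}\rho^{-2}\le2r^{2-N}h'(\rho)$, and so
$$I:=\int_r^\infty\frac{d\rho}{h(\rho)\rho^{N-1}}\le2r^{2-N}\log\frac1t.$$

Let $g(\rho,\psi)=|\nabla u|(X(\rho,\psi))$, with $g=0$ when $X(\rho,\psi)\notin\Omega$. For $0<s<1$ consider the curve
$$\rho\mapsto X(\rho,sh(\rho)),\qquad\rho\ge r.$$
Its speed is $\sqrt{1+(s\rho h')^2}\le\sqrt2$. It starts at latitude $st\le\theta$, where $u\ge u(x)$ by (4). Integrating up to its first point outside $\Omega$, where $u=0$, and using Cauchy–Schwarz, we get
$$u(x)^2\le2\Big(\int_r^\infty g(\rho,sh(\rho))\,d\rho\Big)^2\le2I\int_r^\infty g(\rho,sh(\rho))^2\,h(\rho)\,\rho^{N-1}\,d\rho.$$
Integrate over $s\in(0,1)$ and substitute $\psi=sh(\rho)$. Since $h\le1$,
$$u(x)^2\le2I\int_r^\infty\!\!\int_0^1g(\rho,\psi)^2\rho^{N-1}\,d\psi\,d\rho.$$
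The double integral is at most a dimensional constant times $\|u\|^2$, because $\cos\psi\ge\frac12$ on $[0,1]$ and, by $\mathcal G$-invariance,
$$\|u\|^2=2\,|S^{N-2}|\int_0^\infty\!\!\int_0^{\pi/2}g(\rho,\psi)^2\rho^{N-1}\cos^{N-2}\psi\,d\psi\,d\rho.$$
Together with the bound on $I$, this proves (5). ∎

Fix $\delta\in(0,1)$ with $p+\delta<p_\alpha$. The next lemma is the only place where $p<p_\alpha$ is used.

**Lemma 3** (sublinearity). *There is $A>0$ such that, for all $u\in\mathcal K_0$ with $\|u\|\le1$,*
$$\big\|(-\Delta)^{-1}(|x|^\alpha u^p)\big\|_\infty\le A\,\|u\|_\infty^{1-\delta}.$$

*Proof.* Put $q=p-1+\delta$ and $\beta=\frac{N-2}2q-\alpha$. The condition $p+\delta<p_\alpha$ says exactly that $\beta<2$. Writing $u^p=u^{1-\delta}u^q$ and applying (5), we get
$$|y|^\alpha u(y)^p\le\|u\|_\infty^{1-\delta}\,V(y)\quad\text{a.e.},\qquad V(y):=|y|^{-\beta}\Big(C_N\log\frac{2|y|}{|y_N|}\Big)^{q/2}.$$
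Choose $m>N/2$ with $\beta m<N$. The logarithmic factor depends only on $y/|y|$, and all its positive powers are integrable on the unit sphere. So $V\in L^m(\Omega)$, by polar coordinates.

The conjugate exponent satisfies $m'<\frac N{N-2}$. Hence $y\mapsto|x-y|^{2-N}$ is bounded in $L^{m'}(\Omega)$, uniformly in $x\in\Omega$. The claim follows from (3) and Hölder's inequality. ∎

## 3. Proof of the theorem

By homogeneity, minimizing the Rayleigh quotient on $\mathcal K\setminus\{0\}$ amounts to maximizing $F$ on
$$\mathcal B=\{u\in\mathcal K:\ \|u\|\le1\}.$$
Let $M=\sup_{\mathcal B}F\in(0,\infty]$. We do not yet know that $M$ is finite.

**Step 1: inverse iteration does not decrease $F$.** For bounded $u\in\mathcal B\setminus\{0\}$ put
$$v=(-\Delta)^{-1}(|x|^\alpha u^p),\qquad Tu=\frac v{\|v\|}.$$
By Lemma 1, $Tu\in\mathcal K_0$. In particular $Tu$ is again a bounded element of $\mathcal B\setminus\{0\}$. The Cauchy–Schwarz and Hölder inequalities give
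$$0<F(u)=\langle v,u\rangle\le\|v\|=\langle v,Tu\rangle=\int_\Omega|x|^\alpha u^p\,Tu\le F(u)^{\frac p{p+1}}F(Tu)^{\frac1{p+1}}.$$
Using $F(u)\le\|v\|$ in the last expression, we obtain
$$F(u)=\langle v,u\rangle\le\|v\|\le F(Tu). \tag{6}$$

**Step 2: there is a uniformly bounded maximizing sequence.** Truncation preserves $\mathcal B$, and $F(\min\{w,k\})\to F(w)$ as $k\to\infty$ by monotone convergence. So we can choose $w_j\in\mathcal B$, each of them bounded, with $F(w_j)\to M$ and $F(w_j)\ge c>0$ for all $j$.

Fix $j$ and let $a_k=\|T^kw_j\|_\infty$ for $k\ge1$. By (6), every normalizing factor $\|v\|$ in this iteration is at least $c$. Lemma 3 therefore gives
$$a_{k+1}\le\frac Ac\,a_k^{1-\delta}.$$
Put $L=(A/c)^{1/\delta}$, which does not depend on $j$. The recursion reads $a_{k+1}/L\le(a_k/L)^{1-\delta}$, so
$$a_{k+1}/L\le(a_1/L)^{(1-\delta)^k}\longrightarrow1\qquad(k\to\infty).$$
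Hence some iterate $u_j=T^{k_j}w_j\in\mathcal B$ satisfies $0\le u_j\le2L$. By (6), $F(u_j)\ge F(w_j)$, so $F(u_j)\to M$.

**Step 3: the limit is a solution.** By Rellich's theorem, a subsequence of $(u_j)$ converges weakly in $H^1_0(\Omega)$ and a.e. to some $u$. Then $u\in\mathcal B$ and $0\le u\le2L$. By bounded convergence $F(u)=M$. Thus $M<\infty$ and $u\ne0$.

Apply (6) to $u$. Since $F(Tu)\le M$, we get $\langle v,u\rangle=\|v\|=M$, and so
$$\|v-Mu\|^2=M^2\big(\|u\|^2-1\big)\le0.$$
Therefore $u=v/M\in\mathcal K_0$ and $\|u\|=1$. It follows that $U=M^{-1/(p-1)}u\in\mathcal K_0$ is a weak solution of
$$-\Delta U=|x|^\alpha U^p.$$
It is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. Since $U\in C^1(\Omega)$, the right side is locally Hölder continuous, so $U\in C^2(\Omega)$ by (P). The strong maximum principle gives $U>0$ in $\Omega$.

Property (i) holds because $U\in\mathcal K_0$. Property (ii) follows from (1), (4) and (i). Finally, $F(w)\le M\|w\|^{p+1}$ for all $w\in\mathcal K$, with equality at $U$. This is (iii). ∎

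## 4. A remark on rough boundaries

Remark 1.4 of [GG] adds that, with no assumption on $\partial\Omega$, there is still a solution in $H^1_0(\Omega)\cap L^\infty(\Omega)\cap C^2(\Omega)$. Our argument gives this too. Boundary regularity entered only through (P), so it suffices to approximate the linear problem.

Let $d=\operatorname{dist}(\cdot,\mathbb R^N\setminus\Omega)$. This function is $\mathcal G$-invariant and has the monotonicity (4). Indeed, a nearest point of $\mathbb R^N\setminus\Omega$ to $X(r,\theta')$ can be taken of the form $X(\rho,\psi)$ with $\psi\in[0,\pi/2]$. For $\theta\ge\theta'$, the point $X(\rho,\max\{\psi,\theta\})$ also lies outside $\Omega$ by (1), and $|\max\{\psi,\theta\}-\theta|\le|\psi-\theta'|$. Hence $d(X(r,\theta))\le d(X(r,\theta'))$.

For small $\varepsilon>0$, the component $\Omega_\varepsilon$ of $\{d>\varepsilon\}$ containing $0$ is therefore admissible. It satisfies an exterior ball condition, and these domains exhaust $\Omega$.

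For $f$ as in Lemma 1, the solution $v_\varepsilon$ in $\Omega_\varepsilon$ is the orthogonal projection of $v=(-\Delta)^{-1}f$ onto $H^1_0(\Omega_\varepsilon)$. So $v_\varepsilon\to v$ in $H^1_0(\Omega)$. Applying (P) and Lemmas 1 and 2 in $\Omega_\varepsilon$ and passing to the limit, we find that $v$ belongs to $\mathcal K$ and satisfies (3) and (5). Interior regularity is unaffected.

Now let $\mathcal K_0$ denote the set of bounded functions in $\mathcal K\cap C^1(\Omega)$ that satisfy (5). Lemma 3 and Steps 1–3 then produce the required solution, with the boundary condition understood in $H^1_0(\Omega)$.
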